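# Star–Matrix Models: the Planar Solution and the 3-Potts Model in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar star-matrix model with a polynomial central potential and $q$ lateral potentials of degrees $p_\alpha+1$, with no symmetry assumed. If $\chi=2-\sum_\alpha(1-1/p_\alpha)$ is positive, we solve the model by coupling conditions which derive from one explicit polynomial, and the resolvent is algebraic. If $\chi\le0$, we prove under mild hypotheses that the resolvent is transcendental. As an application we solve the 3-state Potts model on the $\phi^3$ lattice in a magnetic field. We find its spontaneous magnetization in closed form and prove that the magnetic exponents are $\beta=1/2$, $\gamma=3/2$, $\delta=4$.

## 1 Introduction

Star-matrix models were introduced by Kazakov [1] to describe Potts spins on a random lattice. For $q\le2$ they are matrix chains, which are solved [2], and they contain the Ising model in a magnetic field [3]. For $q\ge3$ most results require equal lateral potentials [4–7]. Daul [4] found the critical point for $q=3$. Bernardi and Bousquet-Mélou [8] proved that the corresponding generating function is algebraic, and Bousquet-Mélou and Notarantonio [9] found its minimal equation, of degree 11.

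A magnetic field makes the potentials unequal. Vinteler [10] treated this case with finite-band $Q$-matrices and left the critical behaviour for $q=3$ open. That ansatz gives a cubic equation in the symmetric case, which disagrees with [9], so we do not use it. Kulanthaivelu [11] recently obtained a spectral curve for three unequal cubic potentials, but its coefficients contain undetermined correlators. As far as we know, the magnetic exponents for $q=3$ have only been predicted from the KPZ formula [12] and tested numerically [13].

In this work we find exact coupling conditions for all stars with
$$\chi=2-\sum_{\alpha=1}^q\Big(1-\frac1{p_\alpha}\Big)>0$$
(Theorem 1). Besides chains, these are the stars with $(p_1,p_2,p_3)=(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. Apart from degenerate cases, no other star has an algebraic resolvent (Theorem 2). In the last section we obtain the magnetic critical behaviour of the 3-Potts model (Theorem 3).

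Our ansatz is modelled on the oscillatory integrals of the tri-polynomials $P_1(u_1)+P_2(u_2)+P_3(u_3)-u_1u_2u_3/Q$. These occur, for the same list of degrees, in mirror symmetry for orbifold lines [14]. Fixing the parameters by the branch points is the usual hodograph idea of Whitham theory [15]. No theorem from these subjects is needed below.

## 2 Loop equation approach

We consider the formal integral
$$Z=\int\prod_{\alpha=0}^q dM_\alpha\,\exp\Big(-\frac Nt\,{\rm Tr}\Big[\sum_{\alpha=0}^qV_\alpha(M_\alpha)-M_0\sum_{\alpha=1}^qM_\alpha\Big]\Big),\tag{2.1}$$
expanded around the origin. The potentials are polynomials without constant or linear terms. From now on $\alpha$ labels the legs $1,\dots,q$. Gaussian legs can be integrated out, so we take $\deg V_\alpha'=p_\alpha\ge2$. We assume
$$V_\alpha''(0)\ne0,\qquad \kappa=V_0''(0)-\sum_\alpha\frac1{V_\alpha''(0)}\neq0 .$$

Let $\tau(F)$ be the planar part of $\frac tN\langle{\rm Tr}F\rangle$. It counts planar maps with weight $t$ per face, and $\tau(1)=t$. It satisfies the planar Schwinger–Dyson equations [16]. Since the number of planar maps grows exponentially, $|\tau|\le C^{n+1}|t|^{1+n/2}$ on words of length $n$ when $t$ is small. Put
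$$W(x)=\tau\Big(\frac1{x-M_0}\Big),\qquad W_\alpha(y)=\tau\Big(\frac1{y-M_\alpha}\Big).$$

To leg $\alpha$ we attach a sphere with coordinate $z$, mapped to the $x$-plane by $x=V_\alpha'(z)$. Define $y_\alpha=z+O(t)\in\mathbb C(z)[[t]]$ by
$$x=V_\alpha'(y_\alpha)-W_\alpha(y_\alpha).\tag{2.2}$$
Its coefficients have finite poles only at $z=0$ and at the zeros $z_{\alpha j}$ of $V_\alpha''$. Near $z=0$ we expand in $\mathbb C((x))[[t]]$. We write $\mathcal O=\mathbb C[[x,t]]$, and $[\ ]_-$, $[\ ]_+$ for the polar and regular parts in $x$. Derivatives in parameters are taken at fixed $x$.

**Lemma 1.** *Let each $V_\alpha'$ have simple zeros, with sum $c_\alpha$.*

*(a) The $p_\alpha$ values of $y_\alpha$ over $x$ have sum $W(x)+c_\alpha$.*

*(b) Near $z=0$, $\phi_\alpha=y_\alpha-W$ belongs to $\mathcal O$.*

*(c) The series $\eta=V_0'+(q-2)W-\sum_\alpha y_\alpha$ is $\sqrt\sigma$ times a unit of $\mathcal O$, where $\sigma=(x-\bar x)^2-4R$, $\bar x=O(t)$ and $R=t/\kappa+O(t^2)$.*

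*Proof.* As in the two-matrix model [2], the variation $\delta M_\alpha=(x-M_0)^{-1}(y-M_\alpha)^{-1}$ gives
$$\big(V_\alpha'(y)-W_\alpha(y)-x\big)\Big(1-\tau\Big(\frac1{x-M_0}\frac1{y-M_\alpha}\Big)\Big)=V_\alpha'(y)-x-U=:E_\alpha(x,y),$$
where
$$U=\tau\Big(\frac1{x-M_0}\,\frac{V_\alpha'(y)-V_\alpha'(M_\alpha)}{y-M_\alpha}\Big).$$
So $E_\alpha$ is a polynomial of degree $p_\alpha$ in $y$, whose roots are the values of $y_\alpha$. Its subleading coefficient gives (a). The values near the nonzero roots of $V_\alpha'$ lie in $\mathcal O$, and this gives (b).

Write $E_\alpha=(y-\phi_\alpha-W)\tilde E$ with $\tilde E\in\mathcal O[y]$. Then $U=[W\tilde E]_-$, and the coefficient of $y^{p_\alpha-2}$ yields
$$\tau\big((x-M_0)^{-1}M_\alpha\big)=[\phi_\alpha W]_- .$$
With $Y=V_0'-\sum\phi_\alpha$, the variation $\delta M_0=(x-M_0)^{-1}$ therefore gives $W^2=[YW]_-$. Since $\eta=Y-2W$, we get $\eta^2=Y^2-4[YW]_+\in\mathcal O$. This series is $\kappa^2x^2+O(x^3)$ at $t=0$, and $-4\kappa t+O(t^2)$ at $x=0$. Weierstrass preparation gives (c). ∎

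## 3 The coupling conditions

In this section $\chi>0$. We introduce polynomials $P_\alpha(u)=\sum_{k=1}^{p_\alpha}b_{\alpha k}u^k$ with the same leading coefficients as the $V_\alpha'$. The unknowns are
$$v=\big(a,\ Q,\ b_{\alpha k}\ (1\le k<p_\alpha)\big).$$
Let $v_0$ be the point $a=Q=0$, $P_\alpha=V_\alpha'$. Define
$$K_\alpha(d,s)=d!\,s^{-d}\,[u^d]\,e^{sP_\alpha(u)},$$
$$J(s)=\sum_{d\ge0}\frac{(Qs^2)^d}{d!^2}\prod_\alpha K_\alpha(d,s),\qquad J_\alpha(w,s)=\sum_{d\ge0}\frac{(ws)^d}{d!}\prod_{\beta\ne\alpha}K_\beta(d,s).$$
Every power of $s$ in $K_\alpha(d,s)$ is at least $d/p_\alpha-d$. Hence
$$m\ge d\chi\ \text{ for the terms }Q^ds^m\text{ of }J,\qquad m\ge d\chi-\frac d{p_\alpha}\ \text{ for the terms }w^ds^m\text{ of }J_\alpha.\tag{3.1}$$

Let $V_\alpha^*(x)=zV_\alpha'(z)-V_\alpha(z)$ be the Legendre transform, so that $\partial_xV_\alpha^*=z$. Put
$$\Phi(v)=\big(J(\partial_x)V_0\big)(a)-\sum_\alpha[u^0]\,\big(J_\alpha(Q/u,\partial_x)V_\alpha^*\big)\big(a+P_\alpha(u)\big).\tag{3.2}$$
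The derivatives act before the substitution $x=a+P_\alpha(u)$. We then expand at $u=\infty$, on the branch $z=u+O(1)$. Negative powers of $\partial_x$ are primitives, and by (3.1) their constants do not contribute. A term $w^ds^m$ contributes only if $d+mp_\alpha\le p_\alpha+1$. So (3.1) shows that $\Phi$ is a polynomial in $v$.

**Theorem 1.** *If $\chi>0$, the coupling conditions*
$$\frac{\partial\Phi}{\partial a}=0,\qquad\frac{\partial\Phi}{\partial b_{\alpha k}}=0,\qquad Q\frac{\partial\Phi}{\partial Q}=t\tag{3.3}$$
*have a unique solution $v(t)=v_0+O(t)$. It is algebraic, and*
$$\partial_t\,\tau(e^{sM_0})=e^{sa}J(s).\tag{3.4}$$
*All moments $\tau(M_0^k)$ and $\tau(M_\alpha^k)$ are rational functions of $v(t)$.*

### 3.1 The ansatz and its branch points

We construct candidates for $\partial_tW$ and $\partial_ty_\alpha$. On leg $\alpha$ define $u$ by $x=a+P_\alpha(u)$, with $u=z$ at $v_0$, and let $u'=du/dx$. Writing $J_\alpha=\sum j_{dm}w^ds^m$, put
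$$\psi_0=J(-\partial_x)\frac1{x-a},\qquad\psi_\alpha=\sum_{d,m}j_{dm}Q^d(-\partial_x)^m\frac{u'}{u^{d+1}}.$$
Primitives are chosen to vanish at $u=\infty$. For $d\ge1$ we have $d+mp_\alpha>0$, so these primitives, and one more, are polynomials in $1/u$. Thus $\psi=-\partial_x\Psi$ with
$$\Psi_0=-\log(x-a)+O(1/x),\qquad\Psi_\alpha=-\log u+O(1/u).$$
Let $\oint$ extract the coefficient of $dx/x$ at infinity, and $\oint_\alpha$ that of $dz/z$ at infinity on leg $\alpha$. Integration by parts gives
$$\oint e^{sx}\psi_0\,dx=e^{sa}J(s),\qquad\Phi=\oint V_0\psi_0\,dx-\sum_\alpha\oint_\alpha V_\alpha^*\psi_\alpha\,dx.\tag{3.5}$$

To locate the branch points we use a WKB degree count.

**Lemma 2.** *Let $\partial$ be a derivation of a commutative $\mathbb C$-algebra $\mathcal A$, and let $\partial F/F\in\Lambda\mathcal A[[1/\Lambda]]$, where $\Lambda$ is a constant indeterminate. Let $\mathcal L=\sum_{k\ge1}\varepsilon^k\ell_k(\partial)$, where $\ell_k$ has constant coefficients and degree at most $k+1$. Then*
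$$e^{\mathcal L}F=F\exp\sum_{k\geq1}\varepsilon^k\gamma_k,\qquad\deg_\Lambda\gamma_k\le k+1 .$$

*Proof.* Put $e^{\varsigma\mathcal L}F=Fe^\gamma$. Then
$$d\gamma/d\varsigma=\sum_k\varepsilon^k\ell_k(\partial+\partial F/F+\partial\gamma)\,1 .$$
A term of order $\varepsilon^n$ coming from $\ell_k$ has at most $k+1$ factors, whose orders in $\varepsilon$ add up to $n-k$. By induction each factor has degree at most its order plus one. So the term has degree at most $n+1$. ∎

In the next lemma all objects are formal series in $v-v_0$, and $\mathcal O=\mathbb C[[x,v-v_0]]$.

**Lemma 3.**

*(a) There is a power series $\omega_\alpha(w)=O(w)$ with the following property. If $\tilde u=u+O(Q)$ solves $x=a+P_\alpha(\tilde u)+\omega_\alpha(Q/\tilde u)$, then $\Psi_\alpha+\log\tilde u$ is a series in $Q$ whose coefficients are polynomials in $1/\tilde u$.*

*(b) Near $z=0$, $\Psi_\alpha-\Psi_0\in\mathcal O$.*

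*(c) There are $\bar x=a+O(Q)$, $R=Q\prod_\alpha b_{\alpha1}+O(Q^2)$ and $h\in\mathcal O$ such that, with $\sigma=(x-\bar x)^2-4R$,*
$$\Omega:=\tfrac12\Big(\sum_\alpha\Psi_\alpha-(q-2)\Psi_0+\log Q\Big)=-\operatorname{arccosh}\frac{x-\bar x}{2\sqrt R}+\sqrt\sigma\,h .$$

*Proof.* We translate $x$ and rescale $Q$ and the variables $u$, so that $a=0$ and $b_{\alpha1}=1$. This leaves $\Omega$ unchanged. All coefficients below are polynomials in the remaining $b_{\alpha k}$, which we suppress. We give $x,w,Q,s$ the weights $1,1,2,-1$.

*Step 1: the operators $K_\alpha$.* The formula
$$K_\alpha(\lambda,s)=\exp\Big(\sum_{k\ge1}b_{\alpha,k+1}s^{-k}\partial_y^{k+1}\Big)y^\lambda\Big|_{y=1}$$
extends $K_\alpha(d,s)$ to a series in $1/s$ with coefficients polynomial in $\lambda$. By Lemma 2 with $\Lambda=\lambda$, the coefficient of $s^{-k}$ in $\log K_\alpha$ has degree at most $k+1$.

Let $K$ be any product of the $K_\alpha$, and $\vartheta$ a constant multiple of $w\partial_w$. Let $F$ be $e^{sw}$ times a power of $sw$ times an invertible series in $1/(sw)$. Lemma 2 with $\Lambda=s$ gives, weight by weight,
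$$K(\vartheta,s)F=e^{s(\omega(w)-w)}F\rho,\tag{3.6}$$
where $\omega(w)=w+O(w^2)$ and $\rho$ contains no positive power of $s$.

*Step 2: part (a).* Take $F=e^{sw}$, $\vartheta=w\partial_w$ and $K=\prod_{\beta\neq\alpha}K_\beta$. We get $J_\alpha=e^{s\omega_\alpha(w)}\rho$. The nonconstant terms $\rho_{dn}w^ds^{-n}$ of $\rho=e^{-s\omega_\alpha}J_\alpha$ have $0\le n<d/p_\alpha$, by (3.1). The Lagrange formula
$$\sum_{j\geq0}\frac{(-\partial_x)^j}{j!}\big[\omega_\alpha(Q/u)^jg(u)u'\big]=g(\tilde u)\tilde u'$$
then gives
$$\Psi_\alpha=-\log\tilde u+\sum_{d\ge1,\,n}\rho_{dn}Q^d(-\partial_x)^{-n}\frac{\tilde u^{-d}}d .$$
At each order in $Q$, $dx/d\tilde u$ is a Laurent polynomial of degree at most $p_\alpha-1$. Since $np_\alpha<d$, all these primitives are polynomials in $1/\tilde u$.

*Step 3: part (b).* We use the Frobenius method. Put $\{s^\lambda\}=\Gamma(\lambda)x^{-\lambda}$ and extend linearly, so that $s$ acts as $-\partial_x$. Then
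$$\{s^\lambda K_\alpha(\lambda,s)\}=\Gamma(\lambda)u^{-\lambda}.\tag{3.7}$$
Indeed, the coefficient of $x^{k-\lambda}$ in (3.7), divided by $\Gamma(\lambda-k)$, is a polynomial identity in $\lambda$. It holds at the integers $d>k$ because ${\rm Res}_{x=0}\,e^{sx}u^{-d}dx=\frac ds[u^d]e^{sP_\alpha}$.

For $r\in\mathbb C^q$ define
$$\Xi(r)=\lim_{\epsilon\to0}\Big(\sum_d\frac{Q^d}{d!^2}\Big\{s^{2d+\epsilon}\prod_\alpha K_\alpha(d+r_\alpha\epsilon,s)\Big\}-\Gamma(\epsilon)\Big).$$
The limit exists because $J-1$ contains only positive powers of $s$. The poles of $\Gamma$ are simple, so $\Xi$ is affine in $r$, and $r$ enters only the coefficients of nonnegative powers of $x$.

Clearly $\Xi(0)=\Psi_0$. At the $\alpha$-th unit vector, (3.7) gives $\Xi=\Psi_\alpha$. Here we use that the termwise primitives of $u^{-d-\epsilon}$ tend to the primitives vanishing at infinity, since their exponents stay negative. This proves (b).

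*Step 4: a formula for $\Omega$.* Since $\Xi$ is affine, $\Omega=\Xi(\frac12,\dots,\frac12)+\frac12\log Q$. Write $K=\prod_\alpha K_\alpha=\sum_kK^{(k)}(\lambda)s^{-k}$ and $\vartheta=Q\partial_Q$. Replacing $\epsilon$ by $2\epsilon$, we obtain
$$\Omega=\sum_{k\geq0}K^{(k)}(\vartheta)N_k,\qquad N_k=[\epsilon^0]\sum_d\frac{Q^{d+\epsilon}\,\{s^{2d+2\epsilon-k}\}}{\Gamma(1+d+\epsilon)^2}.\tag{3.8}$$
Put $w=2\sqrt Q$ and $\sigma_0=x^2-4Q$. Summing the series gives $N_0=-\operatorname{arccosh}(x/w)$. The function $N_k$ has weight $k$, and $-\partial_xN_k=N_{k-1}$. It is annihilated by $\mathcal D=\vartheta^2-Q\partial_x^2$, because $\mathcal D$ maps the sum defining $N_k$ to $O(\epsilon)$.

We claim that $N_k$ equals $N_k^*=(-\partial_x)^{-k}N_0$, with primitives based at $x=w$. By induction $\mathcal DN_k^*$ does not depend on $x$. It contains only half-integer powers of $x-w$, so it vanishes. Also by induction $N_k-N_k^*=cw^k$, and applying $\mathcal D$ gives $c=0$.

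It follows that $N_k\in\mathbb C[x,Q]N_0+\mathbb C[x,Q]\sqrt{\sigma_0}$. The components of $\Omega$ of positive weight contain no logarithm. They therefore lie in $\sqrt{\sigma_0}\,\mathbb C[x,Q,1/\sigma_0]$.

*Step 5: part (c).* Near $x=w$ we use the correspondence
$$(-1)^n\frac{(x-w)^{n+1/2}}{\Gamma(n+3/2)}\ \longleftrightarrow\ e^{sw}s^{-n-1/2},\qquad n\in\mathbb Z .$$
It commutes with $\partial_w$ and turns $-\partial_x$ into $s$. If $N_0$ corresponds to $F$, then $\Omega$ corresponds to $K(\vartheta,s)F$. By (3.6), after the translation $x\to x+\omega(w)-w$ every weight component of $\Omega$ is $O((x-w)^{1/2})$.

Define $\sigma=(x-\omega(w))(x-\omega(-w))$. It has the stated form. Define $h$ by the formula in (c). By Step 4 its weight components lie in $\mathbb C[x,Q,1/\sigma_0]$. After the same translation the arccosh is $O((x-w)^{1/2})$, and $\sqrt\sigma$ is $(x-w)^{1/2}$ times a unit. So the components of $h$ are regular at $x=w$. They are even in $w$, hence regular at $x=-w$ as well. They are therefore polynomials, and $h\in\mathcal O$. ∎

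### 3.2 Proof of Theorem 1

*The Jacobian.* At $v_0$ we find $\partial_Q\Phi=\kappa\prod V_\alpha''(0)\ne0$, and the other first derivatives vanish. The Hessian in $(a,b)$ is
$$V_0''(0)\delta a^2-\sum_\alpha[u^0]\frac{(\delta a+\delta P_\alpha)^2}{V_\alpha''(u)}=\kappa\,\delta a^2-\sum_{\alpha,j}\mathop{\rm Res}_{u=z_{\alpha j}}\frac{(\delta a+\delta P_\alpha)^2}{uV_\alpha''(u)}\,du .$$
The residue form is nondegenerate on $\mathbb C[u]/(V_\alpha'')$, and $\delta P_\alpha$ runs bijectively over this space. So the Jacobian of (3.3) is invertible at $v_0$. The solution exists, is unique and is algebraic.

The coefficients in $t$ of the identities below are continuous in the couplings. We may therefore prove them assuming that all $V_\alpha'$ and $V_\alpha''$ have simple zeros.

*Matching the branch points.* Let $x_{\alpha j}(v)$ be the critical value near $z_{\alpha j}$ of the map $\tilde u\mapsto x$. The map $v\mapsto(R,\bar x,x_{\alpha j})$ is formally invertible at $v_0$. Indeed $dR=\prod b_{\alpha1}\,dQ$, and for $dQ=0$ we have $d\bar x=da$ and $dx_{\alpha j}=da+\sum_kz_{\alpha j}^kdb_{\alpha k}$. This is a Vandermonde system.

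Choose $v(t)$ so that $\sigma$ is the polynomial of Lemma 1 and the $x_{\alpha j}$ are the critical values of (2.2). Near $z_{\alpha j}$, both $y_\alpha$ and $\tilde u$ are then power series in $t$ and $\zeta=(x-x_{\alpha j})^{1/2}$.

*Formula (3.4).* Put $D_0=\partial_tW-\psi_0$ and $D_\alpha=\partial_ty_\alpha-\psi_\alpha$. By (2.2),
$$\partial_ty_\alpha\,dx=(\partial_tW_\alpha)(y_\alpha)\,dy_\alpha .$$
This form and $\psi_\alpha dx$ are both regular in $\zeta$, and both equal $(1/z+O(z^{-2}))dz$ at infinity. Near $z=0$, Lemmas 1 and 3 give
$$D_\alpha-D_0\in\mathcal O,\qquad\sum_\alpha D_\alpha-(q-2)D_0=2\partial_x\Omega-\partial_t\eta\in\sigma^{-1/2}\mathcal O .$$
Suppose that some $D$ is nonzero, and take the lowest order in $t$ at which this happens. At this order $D_\alpha dx$ is a rational form on a sphere with at most one simple pole, at $z=0$. So it vanishes. Then $D_0$ is both regular and purely polar, so it vanishes too. This contradiction shows that $\partial_tW=\psi_0$, which is (3.4).

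*The conditions (3.3).* Let $\delta$ be one of $\partial_a$, $\partial_{b_{\alpha k}}$, $Q\partial_Q$, and put $G_0=\delta\Psi_0$, $G_\alpha=\delta\Psi_\alpha$. Since $\delta R/R$ is regular, Lemma 3(c) gives $\delta\Omega\in\sigma^{-1/2}\mathcal O$. Hence $\eta\,\delta\Omega\in\mathcal O$. Parts (b) of the two lemmas give
$$\eta\,\delta\Omega\equiv\big(V_0'+(q-2)W\big)G_0-W\,\delta\log Q-\sum_\alpha y_\alpha G_\alpha\pmod{\mathcal O}.$$
Multiply by $x^kdx$ and take the residue at $x=0$. The form $x^ky_\alpha G_\alpha dx$ is regular in $\zeta$, so on each leg its residue can be moved to infinity:
$$\tau(M_0^k)\,\delta\log Q+\sum_\alpha\oint_\alpha x^ky_\alpha G_\alpha\,dx=\oint x^k\big(V_0'+(q-2)W\big)G_0\,dx.\tag{3.9}$$
At infinity $G_0=O(1/x)$, $G_\alpha=O(1/z)$ and $y_\alpha=z+\sum_{n\ge0}Y_{\alpha n}z^{-p_\alpha-n}$. For $k=0$ we can therefore drop $W$ and replace $y_\alpha$ by $z=\partial_xV^*_\alpha$. By (3.5) we get $t\,\delta\log Q=\delta\Phi$. So $v(t)$ is the solution of (3.3).

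*The moments.* By (3.1), the Laurent coefficients of $G_0$ and $G_\alpha$ at infinity are polynomials in $v$. Suppose that $\tau(M_0^j)$ for $j<k$ and $Y_{\alpha n}$ for $n\le(k-1)p_\alpha$ are rational in $v$. For $k=1$ this follows from (3.3) and Lemma 1(a).

The equations (3.9) with $\delta\ne\partial_a$ form a square linear system for $\tau(M_0^k)$ and the $Y_{\alpha n}$ with $(k-1)p_\alpha<n<kp_\alpha$. At $t=0$, all $G$ vanish for $\delta=Q\partial_Q$. For $\delta=\partial_{b_{\alpha l}}$ only $G_\alpha dx=z^{l-1}dz$ survives. So the system is triangular and invertible at $t=0$, and its solution is rational in $v$. Lemma 1(a) then gives $Y_{\alpha,kp_\alpha}$. Finally, by (2.2), the moments of $M_\alpha$ are polynomials in the $Y_{\alpha n}$. ∎

## 4 Algebraic and transcendental stars

**Theorem 2.** *If $\chi>0$, then $W$ is algebraic over $\mathbb C(x,t)$. If $\chi\le0$, $V_0\neq0$ and each $V_\alpha'$ has simple zeros, then $W$ is transcendental over $\mathbb C(x)$ for every small $t\ne0$, and hence over $\mathbb C(x,t)$.*

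*Proof.* Assume first that the zeros are simple. Fix a small disc around $x=0$, and take $t\neq0$ small enough. The series of Section 2 converge near the boundary circle. At a point of this circle consider the germs $W$ and $y_{\alpha1},\dots,y_{\alpha p_\alpha}$, where $y_{\alpha1}$ is the branch near $z=0$.

Outside the disc $W$ is holomorphic, and continuation permutes the roots $y_{\alpha j}$ of each $E_\alpha$. Inside, by Lemma 1, the functions $2W+\eta$, $y_{\alpha1}-W$ and $y_{\alpha j}$ ($j\ge2$) are holomorphic, while $\eta$ has two distinct square-root branch points. A turn around either of them acts by
$$s_0:\quad W\mapsto W+\eta,\qquad y_{\alpha1}\mapsto y_{\alpha1}+\eta,\qquad y_{\alpha j}\mapsto y_{\alpha j}\quad(j\geq 2).$$

*The case $\chi>0$.* Treat $V_0',W,y_{\alpha j}$ as independent symbols. Then $s_0$ and the transpositions $y_{\alpha j}\leftrightarrow y_{\alpha,j+1}$ are reflections, with roots $\eta$ and $y_{\alpha j}-y_{\alpha,j+1}$. Their Dynkin diagram is the star with arms of $p_\alpha-1$ nodes. For $\chi>0$ it is of type $A$, $D$ or $E$, so they generate a finite group.

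Thus $W$ has finitely many branches. They are locally bounded and grow polynomially. So $W$ satisfies a polynomial equation in $(x,W)$, with degrees bounded in terms of those of the potentials.

The existence of such an equation means that the maximal minors of a certain matrix vanish, and the entries of this matrix are polynomials in the $\tau(M_0^k)$. The minors therefore vanish as series in $t$. By continuity they also vanish when the $V'_\alpha$ have multiple zeros. So the equation can be chosen over the field generated by the moments, which is finite over $\mathbb C(t)$ by Theorem 1.

*The case $\chi\le0$.* Suppose that $W$ is algebraic in $x$. Then so is $\eta=s_0W-W$. A turn $s_\infty$ around infinity fixes $W$ and permutes the branches of each leg cyclically. The orbit of $\eta$ under $\langle s_0,s_\infty\rangle$ is finite. Its real span therefore has an invariant positive definite scalar product, which we normalize by $(\eta,\eta)=2$.

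On this span $s_0F-F\in\mathbb R\eta$ and $s_0\eta=-\eta$. Hence $s_0F=F-(F,\eta)\eta$. By Lemma 1(a), the average of $\eta$ under the powers of $s_\infty$ is
$$\bar\eta=V_0'-\chi W-\sum_\alpha c_\alpha/p_\alpha .$$
So $s_0\bar\eta=\bar\eta-\chi\eta$, and $(\bar\eta,\bar\eta)=(\bar\eta,\eta)=\chi$. This forces $\chi=0$ and $\bar\eta=0$. Then $V_0'$ is constant, so $V_0=0$, contrary to the hypothesis. ∎

## 5 The 3-Potts model

We take $q=3$ and
$$V_0=\tfrac12\mu x^2,\qquad V_\alpha=\tfrac12y^2-\tfrac13g_\alpha y^3,\qquad\mu=\nu+2,\qquad\theta=\nu-1 .$$
The propagator between legs $\alpha$ and $\beta$ is $\nu^{\delta_{\alpha\beta}}/\theta$, and between a leg and the centre it is $1/\theta$. Hence
$$\tau(M_0)=\sum_nZ_n\,\theta^{-(3n+1)/2}\,t^{(n+3)/2}.$$
Here $Z_n$ sums over planar maps with $n$ trivalent vertices and one uncoloured univalent root. A vertex of colour $\alpha$ has weight $g_\alpha$, and a monochromatic edge has weight $\nu$. By rescaling we may assume $g_1g_2g_3=1$. We put $f_\alpha=1/g_\alpha$.

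With $P_\alpha=b_\alpha u-g_\alpha u^2$, the terms which contribute to (3.2) are
$$J=1-2Q^2s+\Big(Qb_1b_2b_3+Q^2\sum f_\alpha b_\alpha^2+3Q^4\Big)s^2+\dots,\qquad J_1=1+b_2b_3ws+2f_1w^2+\dots$$
Up to a constant, $V_\alpha^*=\frac12f_\alpha x-\frac2{3f_\alpha}(\frac14f_\alpha^2-f_\alpha x)^{3/2}$. By (3.4), $S:=\partial_t\tau(M_0)=a-2Q^2$. We obtain, up to a constant,
$$\begin{aligned}\Phi={}&\mu\Big(\tfrac12S^2+Qb_1b_2b_3+Q^2\sum f_\alpha b_\alpha^2+Q^4\Big)-Q\sum_{\alpha<\beta}b_\alpha b_\beta\\&+\sum_\alpha\Big(\tfrac12f_\alpha S(b_\alpha-1)+\tfrac1{24}f_\alpha^2(b_\alpha^3-3b_\alpha)-f_\alpha Q^2b_\alpha\Big).\end{aligned}$$
We eliminate $S$ and set $X=\mu Q$, $B_\alpha=\mu b_\alpha$, $T=\mu^3t$. The solution in arbitrary fields is then
$$\frac{\partial\mathcal F}{\partial B_\alpha}=0,\qquad T=X\frac{\partial\mathcal F}{\partial X},\qquad S=\frac1{2\mu^2}\sum_\alpha f_\alpha(\mu-B_\alpha),\tag{5.1}$$
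on the branch starting at $X=0$, $B_\alpha=\mu$, where
$$\begin{aligned}\mathcal F={}&X^4+X\Big(B_1B_2B_3-\sum_{\alpha<\beta}B_\alpha B_\beta\Big)-\tfrac18\Big(\sum_\alpha f_\alpha(B_\alpha-\mu)\Big)^2\\&+\sum_\alpha\Big(f_\alpha X^2(B_\alpha^2-B_\alpha)+\tfrac1{24}f_\alpha^2(B_\alpha^3-3\mu^2B_\alpha)\Big).\end{aligned}\tag{5.2}$$

As a check, take $\nu=0$ and $g_\alpha=1$. Then (5.1) gives $S=-18t^2+504t^3-14040t^4+\dots$. At $t=-w$ this means $\frac23\tau(M_0)=4w^3+84w^4+1872w^5+\dots$, which is the series of properly coloured near-cubic maps in [9].

From now on $\nu>1$ and $g_\alpha>0$. Let $T_c$ be the radius of convergence of $S$ in $T$. The free energy per vertex is
$$\limsup_n\tfrac1n\log Z_n=\tfrac32\log(\mu\theta)-\tfrac12\log T_c .$$
The coefficients of $S$ are nonnegative. By Pringsheim's theorem, $T_c$ is the value of $T$ at the first zero of $dT$ along the branch, provided that $dS\neq0$ there.

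### 5.1 Symmetric case

For $g_\alpha=1$ we have $B_\alpha=B$, and (5.1) becomes
$$\theta^2=\Theta:=(B-3)^2+8XB(B-2)+8X^2(2B-1),$$
$$T=XB^2(B-3)+6X^2B(B-1)+4X^4 .$$
For $X\ge0$ and $B>3$ both partial derivatives of $\Theta$ are positive. There the branch is a graph $B(X)$ with $B'<0$, so $dS/dX\ne0$. Expanding $T_X\Theta_B-T_B\Theta_X$ gives
$$\frac{dT}{dX}=\frac{2L_1L_2}{\Theta_B},\qquad\begin{aligned}L_1&=8X^2+4X+B(1-4X),\\L_2&=16X^3+24(B-1)X^2-12BX+B(B-3)^2.\end{aligned}$$

On the line $(X,B)=(\frac12-\varepsilon,\,4+4\varepsilon)$ we have
$$\Theta=47-120\varepsilon^2-64\varepsilon^3,\qquad L_1=24\varepsilon^2,\qquad L_2=144\varepsilon^2(1+\varepsilon).\tag{5.3}$$
Let $\theta^2\ge47$. For $0\le X\le\frac12$ the branch lies above this line. Also $\partial_BL_2=24X^2-12X+3(B-1)(B-3)>0$ for $B\ge4$. So $L_2>0$ on this part of the branch, except at the point $(\frac12,4)$.

The zeros of $L_1$ in this region are
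$$X_*=\frac{1+r}4,\qquad B_*=\frac{(1+r)(3+r)}{2r},\qquad0<r\le1 .$$
At these points
$$\theta^2=r^3+\frac{21}4r^2+9r+16+\frac9r+\frac{27}{4r^2},\tag{5.4}$$
$$T=T_*=\frac{3(1+r)^3(3r^4+13r^3+18r^2+18r+18)}{64r^3}.$$
With $\Pi=r^3+3r^2+3r+3$, the derivative of (5.4) is $-3(1-r)(2r+3)\Pi/(2r^3)$. So (5.4) decreases from $\infty$ to $47$ and determines $r$. We conclude that $T_c=T_*$. At this point
$$\Theta_B=\frac{3\Pi}r,\qquad L_2=\frac{9(1+r)(1-r)^2\Pi}{8r^3},\qquad\lambda:=-\frac{dL_1}{dX}=\frac{2(1-r)(2r+3)}r .\tag{5.5}$$

The value $r=1$ gives the known critical point $\nu_c=1+\sqrt{47}$ [4, 9], with $T_*=105/4$. Near it we put $\theta^2=47+600\Delta$ and $X=\frac12-\varepsilon$. At $(\frac12,4)$ the $B$-derivatives of $\Theta,L_1,L_2$ are $30,-1,9$. Counting $\Delta$ as of order $\varepsilon^2$, (5.3) gives on the branch
$$L_1=20(\varepsilon^2-\Delta)+\dots,\qquad L_2=180(\varepsilon^2+\Delta)+\dots\tag{5.6}$$
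In particular $T_*-T=48\varepsilon^5+O(\varepsilon^6)$ for $\Delta=0$.

### 5.2 Non-symmetric case

A magnetic field $H\ge0$ along the first colour corresponds to $g_1=e^{2H/3}$ and $g_2=g_3=e^{-H/3}$. The free energy is convex in $H$. The magnetization is the right derivative
$$m=-\tfrac34\,\partial_H\log T_c ,$$
normalized so that $m=1$ when all spins have the first colour.

**Theorem 3.** *For $\nu>\nu_c$, let $r\in(0,1)$ be defined by (5.4). The spontaneous magnetization is*
$$m=\frac{3(1-r)\big(r^5+5r^4+8r^3+19r^2+9r+6+4(\nu-1)r^2\big)}{(1+r)^2\,(3r^4+13r^3+18r^2+18r+18)}.\tag{5.7}$$
*With $c=12+\sqrt{47}$ and $\Delta=((\nu-1)^2-47)/600$, the critical behaviour is*
$$\begin{aligned}m&\sim\frac{6c}{35}\,\Delta^{1/2}&&(H=0^+,\ \Delta\downarrow0),\\ m&\sim\frac{24\sqrt2}{7\,(4\sqrt2-5)^{1/4}}\Big(\frac c{40}\Big)^{5/4}H^{1/4}&&(\Delta=0,\ H\downarrow0),\\ \partial_Hm&\sim\frac{3c^2}{5600}\,|\Delta|^{-3/2}&&(H=0,\ \Delta\uparrow0).\end{aligned}$$
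*Thus $\beta=1/2$, $\delta=4$ and $\gamma=3/2$.*

*Proof.* By uniqueness $B_2=B_3$. Put $B_1=B-2\xi$ and $B_2=B_3=B+\xi$. Expanding (5.2) gives
$$\mathcal F=\mathcal F|_{\xi=H=0}+\tfrac34L_1\xi^2-\tfrac14(8X+1)\xi^3-\tfrac12CH\xi+O(H\xi^2,H^2),$$
where $C=\mu(\mu-3)-B(B-3)-4X^2(2B-1)$. At $(X_*,B_*)$ its value is
$$C_*=3\theta+\frac{3(r^5+5r^4+8r^3+19r^2+9r+6)}{4r^2}>0,$$
which equals $3c$ for $r=1$.

We have $\partial_B\mathcal F|_{\xi=H=0}=\frac38(\Theta-\theta^2)$ and $\Theta_B>0$, so $B$ can be eliminated analytically. The remaining equations are
$$\begin{aligned}CH&=3L_1\xi-\tfrac32(8X+1)\xi^2+O(\xi^3,H\xi,H^2),\\T&=T_s+\tfrac34XL_1'\,\xi^2+O(\xi^3,H\xi,H^2).\end{aligned}\tag{5.8}$$
Here $C$, $L_1$ and $T_s=T|_{\xi=H=0}$ are functions of $X$, evaluated on the symmetric branch.

**The case $\nu\ge\nu_c$.** Put $X=X_*-\varepsilon$. Since $C_*\ne0$, the first equation gives $H$ as an analytic function of $(\varepsilon,\xi)$ which vanishes at $\xi=0$. We substitute for $\xi$ as in the table below. By (5.5) and (5.6),
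$$H=\varepsilon^{l}\big(\varphi(k)+O(k\varepsilon)\big),\qquad T_*-T=\varepsilon^n\big(\Upsilon(k)+O(\varepsilon)\big),$$
and both brackets are analytic in $(k,\varepsilon)$.

| | $\nu>\nu_c$ | $\nu=\nu_c$ |
|---|---|---|
| $\xi$ | $\lambda k\varepsilon/(2r+3)$ | $k\varepsilon^2$ |
| $(l,n)$ | $(2,2)$ | $(4,5)$ |
| $C_*\varphi$ | $\frac{3\lambda^2}{2(2r+3)}\,k(2-k)$ | $\frac{15}2k(8-k)$ |
| $\Upsilon$ | $\frac{3\lambda(1+r)(1-r)^2}{8r^2}(1+2k^2)$ | $48+15k^2$ |
| $n\Upsilon\varphi'-l\varphi\Upsilon'$, up to a positive factor | $(1-2k)(1+k)$ | $(k+4)(16-8k-k^2)$ |
| its positive zero $k_*$ | $1/2$ | $4(\sqrt2-1)$ |

In both cases $k_*$ is a simple zero, and $\varphi'>0$ on an interval $[0,k_1]$ with $k_1>k_*$.

Fix a small $\varepsilon_0>0$. At $H=0$ the quantities $\Theta_B$, $L_1$ and $dT/dX$ are positive for $0\le X\le X_*-\varepsilon_0$. So for small $H>0$ the branch reaches $\varepsilon=\varepsilon_0$ with $dT/dX>0$ throughout, and there $k$ is small and positive.

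The branch then follows a level curve of $H$, on which $k$ increases to $k_1$ as $\varepsilon$ decreases. Along this curve, uniformly in $k\in[0,k_1]$,
$$\frac{dT}{dX}=\varepsilon^{n-1}\Big(\frac{n\Upsilon\varphi'-l\varphi\Upsilon'}{\varphi'}+O(\varepsilon)\Big).$$
The first zero is therefore at $k=k_*+O(\varepsilon)$, where $\varepsilon^l\sim H/\varphi(k_*)$. There $dS/dX\ne0$, because
$$S=\frac3{2\mu^2}\big(\mu-B(X)\big)+O(\xi^2,H\xi,H^2)$$
and $d\xi/dX$ is bounded. Hence
$$T_*-T_c(H)\sim\Upsilon(k_*)\big(H/\varphi(k_*)\big)^{n/l}.\tag{5.9}$$

For $\nu>\nu_c$ the right side is $(1-r^2)C_*H/(4r)$. So $m=3(1-r^2)C_*/(16rT_*)$, which is (5.7). By (5.4), $1-r\sim4\Delta^{1/2}$, and this gives the first asymptotic formula.

For $\nu=\nu_c$ the right side of (5.9) is $96\sqrt2\,(4\sqrt2-5)^{-1/4}(cH/40)^{5/4}$. By convexity we may differentiate the resulting equivalent for the free energy. This gives the second formula.

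**The case $\nu<\nu_c$.** Take $\Delta<0$ small. By continuity the zero-field branch reaches a neighbourhood of $(\frac12,4)$ with $L_1,L_2>0$. By (5.6), the first zero of $dT/dX$ is then a simple zero of $L_2$, at $\varepsilon\sim|\Delta|^{1/2}$. Up to this point $L_1>0$, and there $L_1\sim40|\Delta|$ and $L_1'\sim-40|\Delta|^{1/2}$.

Equation (5.8) gives $\xi=CH/(3L_1)+O(H^2)$. So $T_c(H)$ is a nondegenerate maximum of $T$, and it is analytic at $H=0$. It has no linear term, and its coefficient of $H^2$ is
$$\tfrac34XL_1'\Big(\frac C{3L_1}\Big)^2+O(|\Delta|^{-1})\sim-\frac{9c^2}{960}\,|\Delta|^{-3/2}.$$
Multiplying by $-3/(2T_c)$, with $T_c\to105/4$, gives the third formula. ∎

## 6 Conclusions

Every planar star-matrix model with $\chi>0$ is solved by the coupling conditions (3.3). The monodromy of its resolvent lies in a finite Weyl group, whose Dynkin diagram is fixed by the degrees of the lateral potentials. For $\chi\le0$ the resolvent is transcendental under the hypotheses of Theorem 2.

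For three cubic legs the coupling conditions reduce to (5.1). They give the spontaneous magnetization (5.7) and confirm the KPZ values of the three magnetic exponents. All our results concern genus zero and the expansion around one saddle point. Higher genera are not treated here.
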